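\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ad}{\mathrm{ad}}
\allowdisplaybreaks

\title{{\bf Good reduction and a local-global principle\\ in deformation quantisation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\parskip=.75ex

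\begin{quote}{\bf Abstract} We ask whether a fixed complex Poisson variety has a quantisation defined over a finitely generated ring, and hence one that can be reduced modulo almost all primes. We show that this holds for polynomial brackets of degree at most two and fails in degree three. Moreover, there is a single bracket on $\Z[x,y,z]$, and a single symplectic fourfold over $\Z$, for which every prime is bad, even birationally. For the brackets $\{x,y\}=f(x)y$, $\{x,z\}=f(x)g(y)z$, $\{y,z\}=0$ over a number field, we prove a local-global principle: good reduction is equivalent to quantisability modulo almost every prime separately, and holds exactly when $g\in\Q$ or $\dd x/f$ is exact or a constant multiple of a logarithmic form. For the analogous brackets with $g=y$ over any algebraic curve, quantisability modulo almost all primes forces the flow on the curve to come from a one-dimensional algebraic group. The obstruction is obtained by gauge fixing a non-Abelian 2-cocycle and is expressed in terms of the Cartier operator.
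\end{quote}

\begin{quote}2020 Mathematics Subject Classification: 53D55, 16S80, 17B63, 14G17\end{quote}

\section{\bf Introduction}

A Poisson bracket on a commutative algebra is the first order data for a noncommutative deformation of its product. In characteristic zero, every bracket on a polynomial algebra has such a `quantisation' to all orders in a parameter $\hbar$ by Kontsevich's theorem \cite{Kon1}, and the same is true on any smooth affine variety \cite{Kon2,Yek}. Smoothness and finite dimension are both needed here \cite{Mat,Wil}. The general constructions involve division by arbitrarily large integers, as one already sees for the Abelian twist $\exp(\hbar\,v\otimes w)$ associated to two commuting vector fields \cite{Ger3}. In the familiar examples, however, the denominators are an artefact of the construction. Weyl algebras and enveloping algebras do not need any, while in the quantum plane $xy=qyx$ they go away on replacing $q=e^\hbar$ by $q=1+\hbar$. This matters because reduction modulo large primes is a major tool in the study of quantised algebras, see for example \cite{BeKo,Kal}.

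In this paper we settle the question of whether the denominators can always be removed in this way. We say that a complex Poisson algebra has `good reduction' if it has some quantisation, not necessarily Kontsevich's, defined over a finitely generated subring of $\C$. The order of the quantifiers is important. The bracket is fixed first, and we are then free to discard finitely many primes depending on it. Hence the question is not decided by denominators in a universal formula, nor by the behaviour of brackets chosen according to the prime.

The closest earlier work is of two kinds. In characteristic zero, Drinfeld \cite{Dri} showed that the quantisation of a quadratic bracket is governed by finitely many equations. Kontsevich \cite[Sec.~2]{Kon2} asked about $p$-adic convergence in that case, and suggested that generic brackets of degree three or more have no `semi-formal' quantisation. In characteristic $p>2$, Bezrukavnikov and Kaledin \cite{BK} constructed `Frobenius-constant' quantisations of symplectic varieties, a theory taken further in \cite{BV,BKTV}. Here the $p$-th powers lift to central elements, which is possible only if the Cartier operator kills the symplectic form. General quantisations in characteristic $p$, and their relation to characteristic zero, were explicitly left open in \cite{BK}.

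We find that the answer is negative, and that it can fail at all primes at once. Theorem~\ref{thm:all} shows that the bracket
\begin{equation}\label{eq:main}
\{x,y\}=x^2(1+x)\,y,\qquad \{x,z\}=x^2(1+x)\,yz,\qquad \{y,z\}=0
\end{equation}
has no quantisation modulo any prime $p$, even after passing to the field of rational functions. It follows that every prime occurs in the denominators of every rational star product for it. Section~\ref{sec:sharp} locates the boundary. Good reduction always holds in two variables and, by Theorem~\ref{thm:quad}, for brackets of degree at most two, whereas Proposition~\ref{prop:cubic} gives a cubic bracket for which it fails. Proposition~\ref{prop:symp} gives a symplectic fourfold for which every prime is again bad.

These examples lie at the opposite extreme to \cite{BK}, in that the Cartier operator is invertible on a suitable frame of closed 1-forms. It then transforms the bracket into a second one $\{\ ,\ \}^\flat$, and our main tool, Theorem~\ref{thm:obs}, says that a quantisation forces a mixed Jacobi identity between the two. To prove it, we lift a system of logarithmic coordinates to the quantised algebra. Their group commutators form a non-Abelian 2-cocycle, on which a change of lifts acts as a gauge transformation. We fix a gauge in which the cocycle is central modulo $\hbar^{p+1}$ and read off the obstruction from the cocycle identity at the next order. The quantisation is not assumed to be bidifferential, graded or Frobenius-constant.

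The obstruction is also sharp enough to decide good reduction for a whole family of threefolds containing (\ref{eq:main}). Theorem~\ref{thm:locglob} shows for this family that unrelated quantisations modulo almost all primes can exist only if there is a single quantisation over a finitely generated ring, and it lists the cases where this happens. The condition that appears is the one found by Rosenlicht \cite{Ros} in a different context for the differential equation $\dot x=f(x)$, and the vector field $x^2(1+x)\partial_x$ is, up to a change of sign of $x$, one of his examples. For curves of any genus, we use an algebraicity theorem of Bost \cite{Bos} to obtain a necessary condition of Grothendieck--Katz type in Theorem~\ref{thm:curves}.

We do not decide whether this last condition is sufficient when the algebraic group involved is an elliptic curve, since our obstruction does not apply at supersingular primes. Also, our cubic example has four variables, and the least degree of an example in three variables remains to be determined.

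\section{\bf Preliminaries}

This section fixes our conventions for quantisations over a ring and collects the facts that we need about differential forms in characteristic $p$. For a coordinate $y$, we write $\theta_y=y\,\partial/\partial y$.

\subsection{Recap of quantisations and Abelian twists}

\begin{defi}\label{def:quant}
Let $P$ be a Poisson algebra over a commutative ring $R$ and let $N\ge2$. A {\em quantisation of $P$ modulo $\hbar^N$} is a unital associative algebra $A$ over $R[\hbar]/(\hbar^N)$, with an $R$-algebra isomorphism $A/\hbar A\simeq P$ written $a\mapsto\bar a$, such that
\begin{itemize}
\item[(1)] multiplication by $\hbar^j$ induces a bijection $P\to\hbar^jA/\hbar^{j+1}A$ for $0\le j<N$;
\item[(2)] $[a,a']\equiv\hbar\{\bar a,\bar a'\}$ modulo $\hbar^2$ for all $a,a'\in A$.
\end{itemize}
A {\em quantisation of $P$ over $R$} is an $\hbar$-adically complete $R[[\hbar]]$-algebra $A$, with $A/\hbar A\simeq P$, such that $A/\hbar^NA$ is a quantisation modulo $\hbar^N$ for every $N\ge 2$.
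\end{defi}

As in (2), we use (1) to make sense of $\hbar^j\varphi$ modulo $\hbar^{j+1}$ for $\varphi\in P$. We will often use that
\begin{equation}\label{eq:filt}
[\hbar^iA,\hbar^jA]\subseteq\hbar^{i+j+1}A.
\end{equation}
If $P$ is flat over $R$ then so are the subquotients in (1). Hence, for any ring map $R\to R'$, a quantisation $A$ of $P$ modulo $\hbar^N$ gives a quantisation $A\otimes_RR'$ of $P\otimes_RR'$ modulo $\hbar^N$. The same follows for full quantisations by taking inverse limits.

\begin{defi}
A Poisson bracket on $\C[x_1,\dots,x_n,\varphi^{-1}]$, where $\varphi$ is a nonzero polynomial, has {\em good reduction} if there is a finitely generated subring $R\subset\C$, containing the coefficients of $\varphi$, such that $R[x_1,\dots,x_n,\varphi^{-1}]$ is closed under the bracket and has a quantisation over $R$.
\end{defi}

We are free to enlarge $R$ here. By the Nullstellensatz, such an $R$ maps to the ring of integers of a number field with one integer inverted, and hence to $\overline{\F}_p$ for almost all $p$. Throughout, `almost all' means all but finitely many.

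A {\em star product} is a quantisation built on $P[[\hbar]]$, with the same unit and with product $\varphi*\psi=\varphi\psi+\sum_{j\ge1}\hbar^jB_j(\varphi,\psi)$. If $P$ is a $\Q$-algebra with commuting derivations $v,w$ then \cite{Ger3}
\begin{equation}\label{eq:twist}
\varphi*\psi=\sum_{j\ge0}\frac{\hbar^j}{j!}\,v^j(\varphi)\,w^j(\psi)
\end{equation}
is a star product for the bracket $\{\varphi,\psi\}=v(\varphi)w(\psi)-w(\varphi)v(\psi)$, which we denote by $v\wedge w$. This is the simplest twist of the Hopf algebroid of differential operators in the sense of \cite{Xu}. Associativity uses only the Leibniz rule, so it also holds if $v,w$ are commuting $\Q[[\hbar]]$-linear derivations of $P[[\hbar]]$.

\subsection{Recap of the Cartier operator}

Let $k$ be a perfect field of characteristic $p$ and $K$ a finitely generated field of transcendence degree $n$ over $k$. If $\dd x_1,\dots,\dd x_n$ is a basis of $\Omega^1_{K/k}$ then the $x_i$ are a {\em $p$-basis}, meaning that the monomials $x^m=x_1^{m_1}\cdots x_n^{m_n}$ with $0\le m_i<p$ are a basis of $K$ over $K^p$. A derivation of $K$ is determined by its values on a $p$-basis, and the elements killed by all derivations are those of $K^p$. If $L/K$ is finite and separable then derivations and Poisson brackets extend uniquely to $L$, a $p$-basis of $K$ is one of $L$, and $L=L^p\otimes_{K^p}K$.

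The Cartier operator $\CC$ is an additive map from closed 1-forms to 1-forms with
\begin{equation}\label{eq:cartier}
\CC(\varphi^p\alpha)=\varphi\,\CC\alpha,\qquad \CC(\dd\varphi)=0,\qquad \CC(\dd\varphi/\varphi)=\dd\varphi/\varphi,
\end{equation}
\begin{equation}\label{eq:cartierdual}
\langle\CC\alpha,D\rangle^p=\langle\alpha,D^p\rangle-D^{p-1}\langle\alpha,D\rangle
\end{equation}
for every derivation $D$. It commutes with separable extensions and with pull back along morphisms of smooth varieties. Cartier's theorem says that a closed form $\alpha$ obeys $\CC\alpha=\alpha$ if and only if $\alpha=\dd\varphi/\varphi$ for some $\varphi\in K^\times$. We refer to \cite{Car}, \cite[Sec.~7]{Kat} and \cite[Sec.~9.2]{GS} for these facts.

We also use two standard identities in characteristic $p$. In any associative algebra, $\ad(a^p)=(\ad\,a)^p$. For a derivation $D$ and a function $\varphi$ acting by multiplication, $(D+\varphi)^p=D^p+\varphi^p+D^{p-1}(\varphi)$. By the first of these and (\ref{eq:filt}), a quantisation $A$ in characteristic $p$ obeys
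\begin{equation}\label{eq:ppower}
[a^q,A]\subseteq\hbar^qA
\end{equation}
for every $a\in A$ and every power $q$ of $p$. This observation is also basic to \cite{BK,BV}.

\section{\bf Cocycles on quantised fields}\label{sec:obs}

We now construct the obstruction, with $k$ and $K$ as above. We first show that a quantisation in characteristic $p$ can be carried along any separable extension of its function field.

\begin{lem}\label{lem:extend}
Let $P$ be a Poisson domain over $k$ with field of fractions $K$, and let $L/K$ be finite and separable. If $P$ has a quantisation modulo $\hbar^N$ then so does $L$.
\end{lem}
\begin{proof}
Let $A$ be the quantisation and $q\ge N$ a power of $p$. By (\ref{eq:ppower}), all $q$-th powers in $A$ are central. Let $S$ be the set of central elements with nonzero image in $P$. This image contains the $q$-th power of every nonzero element of $P$, and localisation at $S$ is exact. Hence $S^{-1}A$ is a quantisation of $K$, and we can suppose that $P=K$.

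Write $L=K(\xi)$ and let $\sum_j\bar a_jT^j$ be the minimal polynomial of $\xi$, with lifts $a_j\in A$ of which the leading one is $1$. By separability, $L=K(\xi^q)$, so that $\xi^q$ has minimal polynomial $\sum_j\bar a_j^{\,q}T^j$. For a central variable $T$, the polynomial $\sum_ja_j^qT^j$ is monic and central in $A[T]$. The quotient of $A[T]$ by it is free over $A$ and reduces to $L$ modulo $\hbar$. The induced bracket on $L$ extends that of $K$, hence is the required one.
\end{proof}

\subsection{Ordinary frames and logarithmic coordinates}

By a {\em flat frame} on $K$ we mean a $K$-basis $v_1,\dots,v_n$ of the derivations of $K$ whose dual 1-forms $\alpha_1,\dots,\alpha_n$ are closed, or equivalently such that the $v_\mu$ commute. Any alternating matrix $(r_{\mu\nu})$ with entries in $k$ then gives a Poisson bracket
\begin{equation}\label{eq:bracket}
\{\varphi,\psi\}=\sum_{\mu,\nu}r_{\mu\nu}\,v_\mu(\varphi)v_\nu(\psi).
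\end{equation}

\begin{defi}\label{def:flat}
A flat frame is {\em ordinary} if $\CC\alpha_1,\dots,\CC\alpha_n$ is a basis of $\Omega^1_{K/k}$. In this case, let $u_1,\dots,u_n$ be its dual basis of derivations. The {\em Cartier transform} of (\ref{eq:bracket}) and the {\em mixed Jacobiator} are
\[
\{\varphi,\psi\}^\flat=\sum_{\mu,\nu}r_{\mu\nu}^{1/p}\,u_\mu(\varphi)u_\nu(\psi),\qquad
J(\varphi,\psi,\xi)=\sum_{\rm cyclic}\Big(\{\varphi,\{\psi,\xi\}^\flat\}+\{\varphi,\{\psi,\xi\}\}^\flat\Big).
\]
\end{defi}

The Cartier transform is an alternating biderivation, but it need not obey the Jacobi identity. The Jacobiator of any alternating biderivation is a derivation in each argument. Applying this to the two brackets and to their sum, we see that $J$ is also a derivation in each argument.

The next lemma combines Cartier's theorem with the usual diagonalisation of an invertible $p$-linear map.

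\begin{lem}\label{lem:coords}
For an ordinary flat frame, there is a finite separable extension $L/K$ with a $p$-basis $x_1,\dots,x_n$, and an alternating matrix $(b_{ij})$ over $L$, such that
\begin{equation}\label{eq:logcan}
\{x_i,x_j\}=b_{ij}^p\,x_ix_j,\qquad \{x_i,x_j\}^\flat=b_{ij}\,x_ix_j.
\end{equation}
In terms of the derivations $D_i=x_i^{-1}\{x_i,\ \}$, we have
\begin{equation}\label{eq:Jlog}
J(x_i,x_j,x_l)=x_ix_jx_l\,\big(D_ib_{jl}+D_jb_{li}+D_lb_{ij}\big).
\end{equation}
\end{lem}
\begin{proof}
Write $\CC\alpha_\mu=\sum_\nu M_{\mu\nu}\alpha_\nu$, with $M$ invertible, and consider the equations
\[
s_\nu^p=\sum_\mu s_\mu M_{\mu\nu},\qquad \nu=1,\dots,n.
\]
They define a $K$-algebra of dimension $p^n$, which is \'etale since the Jacobian matrix is invertible. Their solutions therefore form an $n$-dimensional $\F_p$-vector space, contained in $L^n$ for some finite separable $L/K$. Let $s_i=(s_{i\mu})_\mu$, $i=1,\dots,n$, be a basis of it.

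These vectors are independent over $L$. Otherwise, take a shortest relation $\sum_it_is_i=0$, with one coefficient equal to $1$. Raising its components to the $p$-th power and cancelling $M$ gives $\sum_it_i^ps_i=0$. The difference is a shorter relation, so all the $t_i$ lie in $\F_p$, a contradiction.

The forms $\sum_\mu s_{i\mu}^p\alpha_\mu$ are thus a basis of $\Omega^1_{L/k}$. They are closed, and they are fixed by $\CC$ by (\ref{eq:cartier}) and our equations. By Cartier's theorem, there are $x_i\in L^\times$ with
\[
\frac{\dd x_i}{x_i}=\sum_\mu s_{i\mu}^p\,\alpha_\mu=\sum_\mu s_{i\mu}\,\CC\alpha_\mu.
\]
Hence the $x_i$ are a $p$-basis with $v_\mu(x_i)=s_{i\mu}^px_i$ and $u_\mu(x_i)=s_{i\mu}x_i$. This gives (\ref{eq:logcan}) with $b_{ij}=\sum r_{\mu\nu}^{1/p}s_{i\mu}s_{j\nu}$. Finally, since derivations kill $p$-th powers,
\begin{align*}
\{x_i,\{x_j,x_l\}^\flat\}&=x_ix_jx_l\big(D_ib_{jl}+b_{jl}(b_{ij}^p-b_{li}^p)\big),\\
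\{x_i,\{x_j,x_l\}\}^\flat&=x_ix_jx_l\;b_{jl}^p(b_{ij}-b_{li}).
\end{align*}
The terms without derivatives cancel in pairs in the cyclic sum, which leaves (\ref{eq:Jlog}).
\end{proof}

For the rest of this section, we suppose that the frame is ordinary and that the Poisson centre of $K$ is $K^p$. This centre is the common kernel of the $K^p$-linear maps given by the bracket with the members of a $p$-basis. Since $L=L^p\otimes_{K^p}K$, the Poisson centre of $L$ is then $L^p$. We decompose
\[
L=\bigoplus_{m\in\F_p^n}L_m,\qquad L_m=L^px^m,
\]
and write $\varphi^{(m)}$ for the component of $\varphi$ in $L_m$. The derivation $D_i$ acts on $L_m$ as multiplication by
\[
\chi_i(m)=\sum_jm_jb_{ij}^p\in L^p.
\]
In particular, $(D_i\varphi)^{(0)}=0$ for all $\varphi\in L$. If $m\ne0$ then $x^m$ is not Poisson central, so $\chi_l(m)\ne0$ for some $l$.

\subsection{The commutator cocycle and its gauge fixing}

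Let $A$ be a quantisation of $L$ modulo $\hbar^{p+2}$. Any lifts $X_i\in A$ of the $x_i$ are invertible, and we define
\[
\sigma_i(a)=X_iaX_i^{-1},\qquad \gamma_{ij}=X_iX_jX_i^{-1}X_j^{-1}.
\]
Thus $\gamma_{ii}=1$ and $\gamma_{ji}=\gamma_{ij}^{-1}$. Modulo $\hbar^2$, we have $\sigma_i(a)\equiv a+\hbar D_i\bar a$ and $\gamma_{ij}\equiv1+\hbar b_{ij}^p$. There are two ways to reorder $X_iX_jX_l$ into a multiple of $X_lX_jX_i$, and comparing them gives the cocycle identity
\begin{equation}\label{eq:cocycle}
\gamma_{ij}\,\sigma_j(\gamma_{il})\,\gamma_{jl}=\sigma_i(\gamma_{jl})\,\gamma_{il}\,\sigma_l(\gamma_{ij}).
\end{equation}
A change of lifts $X_i\mapsto U_iX_i$, with $U_i\in1+\hbar A$, acts by the gauge transformation
\begin{equation}\label{eq:gauge}
\gamma_{ij}^U=U_i\,\sigma_i(U_j)\,\gamma_{ij}\,\sigma_j(U_i)^{-1}\,U_j^{-1}.
\end{equation}

We now introduce the subalgebra
\[
Z=\{\zeta\in A\ |\ [\zeta,A]\subseteq\hbar^pA\}.
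\]
It contains $\hbar$, the ideal $\hbar^{p-1}A$ and, by (\ref{eq:ppower}), all $p$-th powers. Its image in $L$ is Poisson central since $p\ge2$, hence is exactly $L^p$. The set $\Gamma=1+\hbar Z$ is a subgroup of $A^\times$ whose elements are central modulo $\hbar^{p+1}$. It is Abelian, as $[\hbar Z,\hbar Z]\subseteq\hbar^{p+2}A=0$.

\begin{prop}\label{prop:gauge}
The lifts $X_i$ can be chosen so that $\gamma_{ij}\in\Gamma$ for all $i,j$.
\end{prop}
\begin{proof}
We show by induction on $N=2,\dots,p$ that they can be chosen with $\gamma_{ij}\in\Gamma(1+\hbar^NA)$. This is enough since $1+\hbar^pA\subseteq\Gamma$. The case $N=2$ holds for any lifts, because $b_{ij}^p$ lifts to $Z$.

Suppose that it holds for some $N$ with $2\le N\le p-1$. We write
\[
\gamma_{ij}=\kappa_{ij}(1+\hbar^NE_{ij}),\qquad \kappa_{ij}\in\Gamma,\qquad \kappa_{ii}=1,\qquad \kappa_{ji}=\kappa_{ij}^{-1},
\]
so that the matrix $e_{ij}=\bar E_{ij}$ is alternating. Consider (\ref{eq:cocycle}) modulo $\hbar^{N+2}$. As $N+2\le p+1$, the $\kappa_{ij}$ are central to this order and cancel from the two sides. The remaining factors commute with each other to this order by (\ref{eq:filt}), and $\sigma_l$ adds $\hbar^{N+1}D_le_{ij}$ to $1+\hbar^NE_{ij}$. Hence
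\begin{equation}\label{eq:lincocycle}
D_ie_{jl}+D_je_{li}+D_le_{ij}=0.
\end{equation}
For each $m\ne0$, choose $l=l(m)$ with $\chi_l(m)\ne0$ and set $\varphi_i^{(m)}=e_{li}^{(m)}/\chi_l(m)\in L_m$. The component of (\ref{eq:lincocycle}) in $L_m$ says that $e_{ij}^{(m)}=D_i\varphi_j^{(m)}-D_j\varphi_i^{(m)}$. With $\varphi_i=\sum_{m\ne0}\varphi_i^{(m)}$, we therefore have
\[
e_{ij}=e_{ij}^{(0)}+D_i\varphi_j-D_j\varphi_i.
\]

Let $U_i=1-\hbar^{N-1}\Phi_i$, where $\Phi_i$ lifts $\varphi_i$. As $N\ge2$, the elements $U_i,U_j,\gamma_{ij}$ commute with each other modulo $\hbar^{N+1}$ by (\ref{eq:filt}). To the same order, $\sigma_i(U_j)\equiv U_j-\hbar^ND_i\varphi_j$. So (\ref{eq:gauge}) becomes
\[
\gamma_{ij}^U\equiv\gamma_{ij}\big(1-\hbar^N(D_i\varphi_j-D_j\varphi_i)\big)\equiv\kappa_{ij}\big(1+\hbar^Ne_{ij}^{(0)}\big)\pmod{\hbar^{N+1}}.
\]
Since $e_{ij}^{(0)}\in L^p$ lifts to $Z$, we obtain $\gamma_{ij}^U\in\Gamma(1+\hbar^{N+1}A)$ as required.
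\end{proof}

\subsection{The obstruction}

For $\zeta\in Z$, we define $\delta_i(\zeta)\in L$ by $\sigma_i(\zeta)\equiv\zeta+\hbar^p\delta_i(\zeta)$ modulo $\hbar^{p+1}$. This depends on the quantisation, but its component in $L_0$ turns out to be determined by the bracket.

\begin{lem}\label{lem:delta}
If $\zeta\in Z$ and $\bar\zeta=\varphi^p$ then $\delta_i(\zeta)^{(0)}=(D_i\varphi)^p$.
\end{lem}
\begin{proof}
Let $\Theta(\zeta)=\delta_i(\zeta)^{(0)}$. As $\sigma_i$ is an algebra map and the projection onto $L_0=L^p$ is $L^p$-linear, $\Theta$ is additive and
\[
\Theta(\zeta\zeta')=\Theta(\zeta)\bar\zeta'+\bar\zeta\,\Theta(\zeta').
\]

We first check that $\Theta$ vanishes on $Z\cap\hbar A$. Suppose that $\zeta=\hbar^ja\in Z$ with $1\le j\le p-2$. Then $[\zeta,A]\subseteq\hbar^{j+2}A$, so that $\bar a$ is Poisson central and $a\equiv a'^p$ modulo $\hbar$ for some $a'\in A$. Now $\delta_i(\hbar^ja'^p)=0$ by (\ref{eq:ppower}), while $\zeta-\hbar^ja'^p\in Z\cap\hbar^{j+1}A$. Repeating this, we are reduced to $\zeta=\hbar^{p-1}a$. In that case $\delta_i(\zeta)=D_i\bar a$, which has no component in $L_0$.

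Hence $\Theta$ descends to a derivation of $L^p$, and $\varphi\mapsto\Theta(\varphi^p)^{1/p}$ is a derivation of $L$. It remains to compare this with $D_i$ on the $p$-basis. We have
\[
\sigma_i(X_j^p)-X_j^p=-[X_j^p,X_i]\,X_i^{-1}=-(\ad\,X_j)^p(X_i)\,X_i^{-1}.
\]
Since $\{x_j,x_ix_j^t\}=b_{ji}^p\,x_ix_j^{t+1}$ and $b_{ji}^p$ is Poisson central, this gives
\[
\delta_i(X_j^p)=-(b_{ji}^p)^px_j^p=(b_{ij}^px_j)^p=(D_ix_j)^p.
\]
The two derivations therefore agree.
\end{proof}

\begin{thm}\label{thm:obs}
Let $P$ be a Poisson domain over $k$ with field of fractions $K$. Suppose that the bracket has the form (\ref{eq:bracket}) for an ordinary flat frame and that the Poisson centre of $K$ is $K^p$. If $P$ has a quantisation modulo $\hbar^{p+2}$ then $J=0$.
\end{thm}
\begin{proof}
Take $L$ from Lemma~\ref{lem:coords} and a quantisation $A$ of $L$ modulo $\hbar^{p+2}$ from Lemma~\ref{lem:extend}. By Proposition~\ref{prop:gauge}, we can suppose that $\gamma_{ij}=1+\hbar\zeta_{ij}$ with $\zeta_{ij}\in Z$, and then $\bar\zeta_{ij}=b_{ij}^p$. The $\gamma_{ij}$ commute with each other and $\sigma_l(\gamma_{ij})=\gamma_{ij}+\hbar^{p+1}\delta_l(\zeta_{ij})$. Thus (\ref{eq:cocycle}) reduces to
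\[
\delta_j(\zeta_{il})=\delta_i(\zeta_{jl})+\delta_l(\zeta_{ij}).
\]
We take components in $L_0$ and use Lemma~\ref{lem:delta} to find that $(D_ib_{jl}+D_jb_{li}+D_lb_{ij})^p=0$. By (\ref{eq:Jlog}), $J$ vanishes on all triples from a $p$-basis of $L$. Being a derivation in each argument, it vanishes identically.
\end{proof}

\section{\bf Good reduction of Poisson threefolds}\label{sec:three}

We apply Theorem~\ref{thm:obs} to the product of a curve and a plane. Let $E$ be the function field of a curve, $v$ a nonzero derivation of $E$ over the ground field, and $\alpha$ the 1-form with $\langle\alpha,v\rangle=1$. For a polynomial $g(y)$, we let $w=\theta_y+g\,\theta_z$ and consider the bracket $v\wedge w$ on $E(y,z)$. Explicitly, $E$ is Poisson commutative and
\begin{equation}\label{eq:family}
\{\varphi,y\}=v(\varphi)\,y,\qquad \{\varphi,z\}=v(\varphi)\,g(y)\,z,\qquad \{y,z\}=0
\end{equation}
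for all $\varphi\in E$. In characteristic zero, this is quantised by (\ref{eq:twist}).

\subsection{A bracket for which every prime is bad}

Over a perfect field of characteristic $p$, we define $h\in E$ and a polynomial $g^\flat$ by
\[
\CC\alpha=h\,\alpha,\qquad g^\flat=\sum_jg_{pj}^{1/p}\,y^j\quad\text{for}\quad g=\sum_jg_jy^j.
\]

\begin{prop}\label{prop:family}
Let $k$ be perfect of characteristic $p$. If $g\ne g^\flat$ and $\dd h\ne0$ then $E(y,z)$ with the bracket (\ref{eq:family}) has no quantisation modulo $\hbar^{p+2}$.
\end{prop}
\begin{proof}
The derivations $v,w,\theta_z$ are a flat frame, with dual forms $\alpha$, $\dd y/y$ and $\dd z/z-g\,\dd y/y$. By (\ref{eq:cartier}), their images under $\CC$ are $h\alpha$, $\dd y/y$ and $\dd z/z-g^\flat\dd y/y$. As $h\ne0$, the frame is ordinary, and the Cartier transform is $u\wedge(\theta_y+g^\flat\theta_z)$ with $u=h^{-1}v$.

A Poisson central element is killed by $v$ and $w$, and hence by $w^p$. Here $w^p(y)=y$ and $w^p(z)=(g^p+\theta_y^{p-1}g)z$, while $\theta_y^{p-1}g=g-(g^\flat)^p$. Thus
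\begin{equation}\label{eq:wp}
w^p-w=(g-g^\flat)^p\,\theta_z.
\end{equation}
Since $g\ne g^\flat$, a Poisson central element is killed by the whole frame, so it is a $p$-th power.

Finally, $\{y,\ \}=-yv$ and $\{z,\ \}=-gzv$, and the same holds for $\{\ ,\ \}^\flat$ with $u,g^\flat$ in place of $v,g$. For $\varphi\in E$, this gives
\begin{align*}
J(\varphi,y,z)&=\{y,\{z,\varphi\}^\flat\}+\{z,\{\varphi,y\}^\flat\}+\{y,\{z,\varphi\}\}^\flat+\{z,\{\varphi,y\}\}^\flat\\
&=yz\big(g^\flat\,vu(\varphi)-g\,vu(\varphi)+g\,uv(\varphi)-g^\flat\,uv(\varphi)\big)\\
&=yz\,(g^\flat-g)\,v(h^{-1})\,v(\varphi).
\end{align*}
This is nonzero whenever $\dd\varphi\ne0$, so Theorem~\ref{thm:obs} applies.
\end{proof}

\begin{thm}\label{thm:all}
For every prime $p$ and every field $k$ of characteristic $p$, neither $k[x,y,z]$ nor $k(x,y,z)$ with the bracket (\ref{eq:main}) has a quantisation modulo $\hbar^{p+2}$. In particular, (\ref{eq:main}) does not have good reduction, and neither does any localisation $\C[x,y,z,\varphi^{-1}]$ of it.
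\end{thm}
\begin{proof}
By Lemma~\ref{lem:extend}, it is enough to treat the field, and by base change we can take $k$ algebraically closed. The bracket is (\ref{eq:family}) for $E=k(x)$, $v=x^2(1+x)\partial_x$ and $g=y$, so that $g^\flat=0$. In every characteristic,
\[
\alpha=\frac{\dd x}{x^2(1+x)}=-\dd\Big(\frac1x\Big)-\frac{\dd x}{x}+\frac{\dd x}{1+x},\qquad
\CC\alpha=-\frac{\dd x}{x}+\frac{\dd x}{1+x}=-x\,\alpha.
\]
Hence $h=-x$ and Proposition~\ref{prop:family} applies. For the last statement, we enlarge the ring $R$ so that some coefficient of $\varphi$ is a unit, and then reduce modulo any maximal ideal.
\end{proof}

\begin{cor}
Let $\varphi*\psi=\varphi\psi+\sum_{j\ge1}\hbar^jB_j(\varphi,\psi)$ be any star product on $\Q[x,y,z]$ for the bracket (\ref{eq:main}). For every prime $p$, there are $j\le p+1$ and $\varphi,\psi\in\Z[x,y,z]$ such that $p$ divides the denominator of a coefficient of $B_j(\varphi,\psi)$.
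\end{cor}
\begin{proof}
Otherwise the product could be reduced modulo $p$ and $\hbar^{p+2}$.
\end{proof}

Note that (\ref{eq:twist}) can be reduced modulo $p$ and $\hbar^p$, so the bound $p+1$ cannot be lowered by more than one.

\subsection{Twists without denominators}

In the other direction, a bracket $v\wedge w$ on a product can be quantised integrally as soon as one of the two flows is integral. The other flow can be arbitrary.

\begin{lem}\label{lem:inttwist}
Let $R\subset\C$ be a subring and let $B,B'$ be polynomial algebras over $R$, with derivations $v,w$ respectively. Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $v^j/j!$ preserves $B$ for all $j$;
\item[(ii)] there is a unit $c\in R$ such that $\binom{cv}{j}$ preserves $B$ for all $j$.
\end{itemize}
Then $B\otimes_RB'$ with the bracket $v\wedge w$ has a star product over $R$.
\end{lem}
\begin{proof}
In case (i), the product (\ref{eq:twist}) is already defined over $R$. In case (ii), let $\sigma$ be the continuous $R[[\hbar]]$-algebra automorphism of $B'[[\hbar]]$ which sends each polynomial generator $y$ to $y+\hbar c^{-1}w(y)$. After extending scalars to $\C$, the operator $W=c\hbar^{-1}\log\sigma$ is a derivation which commutes with $v$ and reduces to $w$ modulo $\hbar$. Using $W$ in place of $w$ in (\ref{eq:twist}) gives a star product for $v\wedge w$. Since $\exp(\hbar\,v\otimes W)=\exp(cv\otimes\log\sigma)$, this product is
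\[
\varphi*\psi=\sum_{j\ge0}\binom{cv}{j}(\varphi)\,(\sigma-1)^j(\psi),
\]
which is defined over $R$.
\end{proof}

\begin{lem}\label{lem:flow}
Let $0\ne f\in\C[x]$ and $v=f\partial_x$. If $\dd x/f=\dd\xi$ for some $\xi\in\C(x)$ then (i) holds on $R[x]$ for some finitely generated $R\subset\C$. If $\dd x/f=c\,\dd\xi/\xi$ for some $\xi\in\C(x)^\times$ and $c\in\C$ then (ii) holds likewise.
\end{lem}
\begin{proof}
In the first case, the finite poles of $\xi$ are zeros of $f$. We can therefore choose a finitely generated $R$ such that $f\in R[x]$ has unit leading coefficient and $\xi$ lies in $S=R[x,f^{-1}]$. The map $\exp(tv)$ is a ring map, and $v(\xi)=1$. Hence $X=\exp(tv)(x)\in\C[x][[t]]$ solves
\[
\xi(X)=\xi(x)+t,\qquad X\equiv x\pmod t.
\]
As $\xi'=1/f$ is a unit, Hensel's lemma gives a unique solution in $S[[t]]$, which is also the unique solution in $\C[x,f^{-1}][[t]]$. So the coefficients of $X$ lie in $S\cap\C[x]$, and this is $R[x]$ by polynomial division. Thus $\exp(tv)$ maps $R[x]$ into $R[x][[t]]$, which is (i).

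In the second case, $\xi$ is a unit of $\C[x,f^{-1}]$. We choose $R$ as before and so that $c\in R^\times$ and $\xi\in S^\times$. The same argument applies to the ring map $(1+t)^{cv}=\sum_j\binom{cv}{j}t^j$ and the equation $\xi(X)=(1+t)\xi(x)$, since $\xi'=\xi/(cf)$ is a unit of $S$.
\end{proof}

\subsection{The local-global principle}

For a prime $\gp$ of a number field, we write $p$ for its residue characteristic and $k_\gp$ for an algebraic closure of its residue field.

\begin{thm}\label{thm:locglob}
Let $F\subset\C$ be a number field, $0\ne f\in F[x]$ and $g\in F[y]$. For the bracket
\[
\{x,y\}=f(x)\,y,\qquad \{x,z\}=f(x)\,g(y)\,z,\qquad \{y,z\}=0,
\]
the following are equivalent:
\begin{itemize}
\item[(1)] $\C[x,y,z]$ has good reduction;
\item[(2)] for almost all primes $\gp$ of $F$, the field $k_\gp(x,y,z)$ has a quantisation modulo $\hbar^{p+2}$;
\item[(3)] either $g$ is a rational number, or $\dd x/f$ has the form $\dd\xi$ or $c\,\dd\xi/\xi$ with $\xi\in\Qb(x)$ and $c\in\Qb$.
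\end{itemize}
\end{thm}
\begin{proof}
None of the conditions changes if $F$ is replaced by a finite extension.

(3)$\Rightarrow$(1). If $\dd x/f$ has one of the stated forms then we use Lemmas~\ref{lem:inttwist} and~\ref{lem:flow}, adjoining the coefficients of $g$ to $R$. If $g\in\Q$ has denominator $c$ then $cw$ acts on each monomial in $y,z$ by an integer. So $w$ obeys (ii) over any ring containing $1/c$, and we apply Lemma~\ref{lem:inttwist} to $w\wedge(-v)$.

(1)$\Rightarrow$(2). Let the quantisation be defined over $R$, which we can take to contain the integers $\mathcal O_F$. The $F$-subalgebra of $\C$ generated by $R$ is finitely generated, so it has an $F$-algebra map to a number field $F'$. This sends $R$ into $\mathcal O_{F'}[1/N]$ for some $N$. For each $\gp$ not dividing $N$, we obtain a map $R\to k_\gp$ extending reduction modulo $\gp$. Base change and Lemma~\ref{lem:extend} now give (2).

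(2)$\Rightarrow$(3). Suppose that (3) fails, so that in particular $f$ is not constant. We take $F$ Galois over $\Q$ and containing the distinct roots $e_i$ of $f$. Let $\rho_i$ be the residue of $\alpha=\dd x/f$ at $e_i$. As $\alpha$ is not exact, the $\rho_i$ are not all zero. If all the roots are simple then $\rho_i=1/f'(e_i)$ and $\alpha=\sum_i\rho_i\,\dd x/(x-e_i)$. In this case, some ratio $\rho=\rho_i/\rho_j$ is irrational, since otherwise $\alpha$ would be a multiple of a logarithmic form.

We discard finitely many $\gp$, so that $p>\deg f$, all our data are $\gp$-integral, and the nonzero coefficients of $f$ and $g$, the nonzero $\rho_i$ and the differences of the $e_i$ are $\gp$-units. The terms of order at least two in the partial fraction expansion of $\alpha$ remain exact modulo $\gp$. Hence, over $k_\gp$,
\[
h=\sum_i\rho_i^{1/p}\,\frac{f(x)}{x-e_i}.
\]
This is a nonzero polynomial of degree less than $p$, so $\dd h=0$ only if $h$ is constant. If $f$ has a multiple root then $h$ vanishes there and is not constant. If all the roots are simple then $h(e_i)=\rho_i^{1/p}/\rho_i$, so $h$ is not constant provided that $\rho^p\not\equiv\rho$ modulo $\gp$. Similarly, if $g$ is not constant then $g\ne g^\flat$ on comparing degrees. If $g$ is constant then it is irrational, and $g\ne g^\flat$ provided that $g^p\not\equiv g$ modulo $\gp$.

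We thus have at most two irrational elements $\lambda\in F$ for which we require $\lambda^p\not\equiv\lambda$. A group is not the union of two proper subgroups, so some $\tau\in{\rm Gal}(F/\Q)$ moves each of them. By Chebotarev's theorem, $\tau$ is the Frobenius element of infinitely many $\gp$. For almost all of these, $\lambda^p\equiv\tau(\lambda)\not\equiv\lambda$ modulo $\gp$. Proposition~\ref{prop:family} applies at each such prime, contradicting (2).
\end{proof}

\subsection{Curves of any genus}

For a general curve, partial fractions are replaced by the generalised Jacobian. We need the following theorem of Bost \cite[Thm.~2.3]{Bos}. Let $G$ be an algebraic group over a number field and $\mathfrak h$ a Lie subalgebra of its Lie algebra. If the reduction of $\mathfrak h$ modulo $\gp$ is closed under $p$-th powers for almost all $\gp$ then $\mathfrak h$ is the Lie algebra of an algebraic subgroup.

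\begin{thm}\label{thm:curves}
Let $X$ be a smooth projective geometrically connected curve over a number field $F$, with a nonzero rational 1-form $\alpha$, and take $g=y$ in (\ref{eq:family}). Suppose that $k_\gp(X)(y,z)$ has a quantisation modulo $\hbar^{p+2}$ for almost all $\gp$. Then, over $\Qb$, the form $\alpha$ is the pull back of an invariant 1-form along a rational map from $X$ to $\mathbb G_a$, $\mathbb G_m$ or an elliptic curve.
\end{thm}
\begin{proof}
Let $\gm$ be the polar divisor of $\alpha$, and enlarge $F$ so that $X$ has a rational point outside it. The Cartier operator does not increase the order of a pole. Modulo $\gp$, the function $h=\CC\alpha/\alpha$ is therefore a ratio of two sections of $\Omega^1_X(\gm)$, so its degree is bounded independently of $\gp$. By Proposition~\ref{prop:family}, we have $\dd h=0$ for almost all $\gp$, so $h$ is a $p$-th power. Once $p$ exceeds the bound, $h$ must be constant.

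Let $G$ be the generalised Jacobian of $X$ with modulus $\gm$. Pull back along its canonical map $\iota:X\setminus\gm\to G$ is an isomorphism from the invariant 1-forms on $G$ to $H^0(X,\Omega^1_X(\gm))$, see \cite[Ch.~V]{Ser}. This remains so modulo almost all $\gp$. Write $\alpha=\iota^*\omega$. The form $\omega$ is closed as $G$ is commutative, and for an invariant vector field $D$, formula (\ref{eq:cartierdual}) reads
\[
\langle\CC\omega,D\rangle^p=\langle\omega,D^p\rangle.
\]
In particular, $\CC\omega$ is invariant. Since $\iota^*\CC\omega=\CC\alpha=\iota^*(h\omega)$, we conclude that $\CC\omega=h\omega$. The same formula now shows that $\ker\omega\subset{\rm Lie}(G)$ is closed under $p$-th powers modulo almost all $\gp$.

By Bost's theorem, $\ker\omega$ is the Lie algebra of a connected algebraic subgroup $H$. Then $\omega$ descends to an invariant form on $G/H$, which is a connected one-dimensional group and hence one of those listed. The composite of $\iota$ with the quotient map is the required map.
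\end{proof}

For example, let $X$ have genus at least two and geometrically simple Jacobian, and let $\alpha$ be any nonzero regular 1-form. Then $X$ has no nonconstant map to an elliptic curve, while a nonzero pull back from $\mathbb G_a$ or $\mathbb G_m$ has poles. So there are infinitely many bad primes.

\section{\bf Degree, dimension and the symplectic case}\label{sec:sharp}

We finish by finding the least number of variables and the least degree for which good reduction can fail, and by showing that nondegeneracy of the bracket does not restore it. The {\em degree} of a bracket on $\C[x_1,\dots,x_n]$ means the largest degree of the $\{x_i,x_j\}$.

\subsection{Brackets which always have good reduction}

We use the following result of Drinfeld \cite{Dri}, see also \cite[Ch.~6]{PP} and \cite[Sec.~2.3]{Kon2}. Consider the graded $\C[[\hbar]]$-algebra $A(t)$ with generators $x_0,\dots,x_n$ and relations
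\begin{equation}\label{eq:quadrel}
x_jx_i=x_ix_j+\sum_{l\le m}t_{ij}^{lm}\,x_lx_m\qquad(i<j),
\end{equation}
where $t_{ij}^{lm}\in\hbar\C[[\hbar]]$. If the ordered monomials of degree three are linearly independent in $A(t)$ then the ordered monomials of all degrees form a basis.

\begin{thm}\label{thm:quad}
A Poisson bracket on $\C[x_1,\dots,x_n]$ has good reduction if $n\le2$ or if it has degree at most two.
\end{thm}
\begin{proof}
For $n=1$, the bracket is zero. For $n=2$, let $R$ be generated by the coefficients of $\{x_1,x_2\}$. The Hochschild 2-cocycle $\{x_1,x_2\}\,\partial_1\otimes\partial_2$ gives a first order deformation of $R[x_1,x_2]$. The obstructions to extending it lie in the third Hochschild cohomology \cite{Ger1}, which vanishes because the Koszul resolution has length two.

Now let the degree be at most two. We homogenise to a quadratic bracket by adjoining a Poisson central variable $x_0$. Kontsevich's star product for it is graded \cite[Sec.~2.3]{Kon2}, and $x_0$ is central since no derivative in $x_0$ occurs. By Nakayama's lemma, the ordered monomials for this product are a basis in each degree. Hence it has the form $A(t)$, with all $t_{0j}^{lm}=0$ and with the bracket determined by $t$ modulo $\hbar^2$.

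For any $t$, the ordered monomials span $A(t)$, again by Nakayama's lemma. Those of degree three are independent if and only if the relations in degree three have rank at most $(n+1)^3-\binom{n+3}{3}$. This is the vanishing of finitely many minors, which are polynomials in the $t_{ij}^{lm}$. By Artin's approximation theorem \cite[Thm.~1.10]{Art}, a formal power series solution of polynomial equations agrees to any given order with a solution in algebraic power series. So these equations, together with $t_{0j}^{lm}=0$, have a solution $t'\equiv t$ modulo $\hbar^2$ whose entries are algebraic over $\C(\hbar)$. By Drinfeld's result, the ordered monomials are a basis of $A(t')$.

By Eisenstein's theorem, the coefficients of an algebraic power series lie in a finitely generated ring. Thus $t'$ has entries in $R[[\hbar]]$ for some finitely generated $R\subset\C$. The $R[[\hbar]]$-algebra with relations (\ref{eq:quadrel}) for $t'$ is spanned by the ordered monomials, and these are independent because they are so in $A(t')$. Setting the central generator $x_0$ equal to $1$ and completing gives a quantisation of $R[x_1,\dots,x_n]$ over $R$.
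\end{proof}

\subsection{A cubic bracket}

\begin{prop}\label{prop:cubic}
Let $\lambda=\sqrt{-1}$. The cubic bracket on $\C[s,t,y,z]$ given by
\[
\{s,y\}=sy,\quad \{s,z\}=syz,\quad \{t,y\}=\lambda ty,\quad \{t,z\}=\lambda tyz,\quad \{s,t\}=\{y,z\}=0
\]
does not have good reduction. Its reduction to $\overline{\F}_p$ has no quantisation modulo $\hbar^{p+2}$ for any $p\equiv3\pmod4$.
\end{prop}
\begin{proof}
The first statement follows from the second, since there are infinitely many such primes. For these primes, $\lambda\notin\F_p$. The bracket is $v\wedge w$ for $v=\theta_s+\lambda\theta_t$ and $w=\theta_y+y\theta_z$. The frame $v,\theta_t,w,\theta_z$ is flat, with dual forms
\[
\frac{\dd s}{s},\qquad \frac{\dd t}{t}-\lambda\frac{\dd s}{s},\qquad \frac{\dd y}{y},\qquad \frac{\dd z}{z}-\dd y.
\]
The Cartier operator replaces $\lambda$ by $\lambda^{1/p}$ and removes the exact term $\dd y$ from the last form. So the frame is ordinary and the Cartier transform is $(\theta_s+\lambda^{1/p}\theta_t)\wedge\theta_y$.

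A Poisson central element is killed by $v$ and $w$, by $v^p-v=(\lambda^p-\lambda)\theta_t$ and, using (\ref{eq:wp}), by $y^p\theta_z$. Hence it is a $p$-th power. As $z$ is central for $\{\ ,\ \}^\flat$, we find
\[
J(s,t,z)=\{s,\lambda tyz\}^\flat-\{t,syz\}^\flat=(\lambda-\lambda^{1/p})\,styz\ne0,
\]
and Theorem~\ref{thm:obs} applies.
\end{proof}

Together with Theorems~\ref{thm:all} and~\ref{thm:quad}, this shows that the least number of variables and the least degree for which good reduction can fail are both equal to three.

\subsection{A symplectic fourfold}

Let $\Delta=1-x_1x_2$ and $P=\Z[x_1^{\pm1},x_2^{\pm1},y_1^{\pm1},y_2^{\pm1},\Delta^{-1}]$. We write $\theta_i=\theta_{x_i}$. The closed forms
\[
\alpha_1=\frac{\dd x_1}{x_1}-\dd x_2,\qquad \alpha_2=\frac{\dd x_2}{x_2}-\dd x_1
\]
are dual to the commuting derivations
\[
v_1=\Delta^{-1}(\theta_1+x_1\theta_2),\qquad v_2=\Delta^{-1}(x_2\theta_1+\theta_2).
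\]
Hence $\theta_{y_1}\wedge v_1+\theta_{y_2}\wedge v_2$ is a nondegenerate Poisson bracket on $P$. Up to the usual choice of sign, its symplectic form is $\alpha_1\wedge\dd y_1/y_1+\alpha_2\wedge\dd y_2/y_2$.

\begin{prop}\label{prop:symp}
For every prime $p$, the algebra $P\otimes\overline{\F}_p$ has no quantisation modulo $\hbar^{p+2}$. In particular, $P\otimes\C$ does not have good reduction.
\end{prop}
\begin{proof}
The Poisson centre of the function field consists of the $p$-th powers, by nondegeneracy. Since $\CC\alpha_i=\dd x_i/x_i$, the flat frame $v_1,v_2,\theta_{y_1},\theta_{y_2}$ is ordinary and the Cartier transform is $\theta_{y_1}\wedge\theta_1+\theta_{y_2}\wedge\theta_2$. Therefore
\begin{align*}
J(y_1,y_2,x_1)&=y_1y_2\,\big([v_1,\theta_2]+[\theta_1,v_2]\big)(x_1)\\
&=y_1y_2\Big(-\frac{x_1^2x_2}{\Delta^2}+\frac{x_1^2x_2^2}{\Delta^2}\Big)=\frac{y_1y_2\,x_1^2x_2\,(x_2-1)}{\Delta^2}.
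\end{align*}
This is nonzero in every characteristic, so the result follows from Theorem~\ref{thm:obs}.
\end{proof}

\end{document}
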